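\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}

\title{On commuting locally nilpotent derivations in three variables: a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasgupta and Gaifullin characterized the rank of an irreducible locally nilpotent derivation of $k[x,y,z]$ by the locally nilpotent derivations that commute with it. Their proof rests on Kaliman's theorem that a polynomial whose generic fibre is a plane is a variable, and on other structure theorems in dimension three. We give a direct algebraic proof, over any field of characteristic zero, which uses none of these results. Its core is a short proof of Kaliman's theorem in this generic form, by residues and traces. We also give a half-page proof that the derivations $E(m,n,F)$ of Dasgupta and Gaifullin have rank $3$.

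\smallskip
\noindent
{\small {\bf Keywords}. Locally nilpotent derivation, commuting derivations, rank, variable, residue.}

\smallskip
\noindent
{\small {\bf 2020 MSC}. Primary: 14R10, 14R20; Secondary: 13N15, 14R25.}
\end{abstract}

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and $B=k[x,y,z]$. A $k$-derivation is {\it locally nilpotent} (an LND) if every element is killed by some power of it. Two LNDs are {\it equivalent} if they have the same kernel. An LND $D$ of $B$ is {\it irreducible} if $\gcd(Dx,Dy,Dz)=1$. Its {\it rank} $\rk D$ is the least number of members of a coordinate system that $D$ does not kill. A member of a coordinate system is called a {\it variable}, so $\rk D=3$ means that $\Ker D$ contains no variable.

In two variables every LND kills a variable \cite{Re}. Freudenburg \cite{F98} found that this fails in three variables. Dasgupta and Gaifullin \cite[Theorem 4.5]{DG} showed that the failure is detected by commutation: {\it for an irreducible LND $D$ of $B$, one has $\rk D=3$ exactly when all non-zero LNDs commuting with $D$ are equivalent to $D$}. Their theorem also describes the commuting LNDs in ranks $1$ and $2$. We prove the whole statement as Theorem~\ref{main}.

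The difficulty is to produce a variable from two commuting LNDs. In \cite{DG} this step is quoted from Maubach \cite{Ma} and Daigle--Kaliman \cite{DK}, who deduce it from Kaliman's theorem \cite{K} on polynomials whose general fibres are planes. Kaliman's thirty-page paper works over $\mathbb C$. It combines homological arguments, the Lin--Zaidenberg theorem, a decomposition into affine modifications and a computation of Makar-Limanov invariants. The passage to other fields is made in \cite{DK}. The proof in \cite{DG} also uses the Daigle--Freudenburg description of LNDs over a factorial ring and the principality of the plinth ideal, which comes from Bonnet's topological theorem \cite{Bo}.

We use none of these results. Apart from textbook algebra, we need only the theorems of Jung, Rentschler and Abhyankar--Moh--Suzuki on the plane. Two commuting non-equivalent LNDs give $f,u,v\in B$ with $B\subset k(f)[u,v]$, and we must show that $f$ is a variable (Theorem~\ref{kal}). This reduces to showing that an irreducible relation $P(u,v)\equiv0 \pmod f$ is a variable of $k[u,v]$. Starting from $v$, we repeatedly take the minimal equation modulo $f$ and divide it by $f$. The new point is that {\it these monic equations have no denominators, because every polynomial $3$-form on $\mathbb A^3$ is exact} (Lemma~\ref{res} and Proposition~\ref{chain}). If the process stops after one step, then $P=0$ is a line. Otherwise an associated graded ring of $B$ is generated over $k[u,v]$ by Laurent monomials in $P$ and $f$, and a count of the roots of a derivative finishes the proof.

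The general plan, a chain of modifications followed by an obstruction coming from LNDs, is Kaliman's, and exactness of $3$-forms is the counterpart of his hypothesis $H_3=0$. Related chains of relations occur in Sathaye's work \cite{Sa}. The passage to a homogeneous LND is Makar-Limanov's method \cite{ML}; see \cite{Gu,GGP} for its use on hypersurfaces $a(x)y=F(x,z,t)$. Proposition~\ref{pair} follows Maubach's reduction. The statement in \cite{K} starts from general closed fibres; the passage from these to the generic fibre \cite{KZ} is not needed here and is not reproved.

The last section is independent of Sections~\ref{secplane} and~\ref{sectwo}. It treats the rank $3$ family of \cite[Theorem 5.7]{DG} by finding a critical point of every element of the kernel.

\section{Preliminaries}

Let $D\ne0$ be an LND of a $k$-domain $S$, with kernel $A$. The following facts are in \cite[Chapter 1]{F}. The ring $A$ is algebraically closed in $S$ and contains all divisors of its non-zero elements. There is a {\it local slice}, that is, an $r\in S$ with $Dr\in A\setminus\{0\}$, and for any such $r$
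\begin{equation}\label{slice}
S[1/Dr]=A[1/Dr][r]
\end{equation}
is a polynomial ring in $r$. Hence $S$ embeds in a polynomial ring $\Phi[t]$ over an algebraically closed field in such a way that $D=d/dt$. Finally, an LND of a polynomial ring $R[u]$ that vanishes on the $k$-domain $R$ sends $u$ into $R$.

We need two facts on subrings of a polynomial ring $S$ over $k$. First,
\begin{equation}\label{cap}
k(g)\cap S=k[g]\qquad\text{for } g\in S\setminus k,
\end{equation}
because coprime elements of $k[g]$ generate the unit ideal. Second, a normal subalgebra of $S$ of transcendence degree one has the form $k[g]$. This is a standard consequence of L\"uroth's theorem, after restriction to a general line; see \cite{Z}.

Next we state the three theorems on the plane.

\begin{thm}[Rentschler \cite{Re}]\label{rent}
In suitable coordinates, any LND of $k[u,v]$ has the form $a(u)\,\partial/\partial v$.
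\end{thm}

\begin{thm}[Jung \cite{Ju}]\label{jung}
The automorphism group of $k[u,v]$ is generated by the diagonal linear maps and the elementary maps $(u+a(v),v)$ and $(u,v+a(u))$.
\end{thm}

Conjugation by a diagonal map preserves elementary maps, and these generate a group containing $\mathrm{SL}_2(k)$. So every automorphism of Jacobian $1$ is a composition of elementary maps, and every variable is the first component of such a composition.

\begin{thm}[Abhyankar--Moh \cite{AM}, Suzuki \cite{Su}]\label{ams}
If $k[u,v]/(P)\cong k[t]$ as $k$-algebras, then $P$ is a variable of $k[u,v]$.
\end{thm}

We close the section with a classical test by traces.

\begin{lem}\label{euler}
Let $\Lambda$ be a $k$-domain with fraction field $F$. Let $a$ be algebraic over $F$, with monic minimal polynomial $Q\in\Lambda[W]$. If $\sigma\in F(a)$ satisfies $\Tr_{F(a)/F}(\lambda\sigma/Q'(a))\in\Lambda$ for all $\lambda\in\Lambda[a]$, then $\sigma\in\Lambda[a]$.
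\end{lem}

\begin{proof}
Let $m=\deg Q$. By Euler's formula \cite[Chapter III, \S6]{Se}, $\Tr(b/Q'(a))$ is the last coordinate of $b$ in the basis $1,a,\dots,a^{m-1}$. Taking $\lambda=1,a,\dots,a^{m-1}$ in turn shows that the coordinates of $\sigma$, from the last to the first, lie in $\Lambda$.
\end{proof}

\section{Polynomials whose generic fibre is a plane}\label{secplane}

In this section $f,u,v\in B$ satisfy
\begin{equation}\label{gen}
B\subset k(f)[u,v].
\end{equation}
By \eqref{cap}, an element of $B$ that is invertible in $k(f)[u,v]$ lies in $k[f]$. This applies to the divisors of $f-c$, so $f-c$ is irreducible for every $c\in k$. By the chain rule it also applies to the Jacobian determinant with respect to $x,y,z$, so
$$\Jac(f,u,v)=p(f)\in k[f]\setminus\{0\}.$$

Up to and including Proposition~\ref{key}, we assume that {\it $k$ is algebraically closed and the kernel of $k[u,v]\to B/fB$ is generated by an irreducible polynomial $P$}. Interchanging $u$ and $v$ if necessary, we assume $P\notin k[u]$. Let $N$ be the order of $p$ at $0$.

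\subsection{Residues}

Put $L=\Frac(B/fB)$, and denote reduction modulo $f$ by a bar. Choose $s\in B$ such that $\bar u,\bar s$ is a transcendence basis of $L$. By Hensel's lemma, the completion of the local ring $B_{fB}$ has a coefficient field containing $k(u,s)$. Thus
$$B\subset L[[f]],\qquad u,s\in L.$$
Let $\res\colon L((f))\to L$ take the coefficient of $f^{-1}$. The field $L((f))$ carries the derivations $\partial_f,\partial_u,\partial_s$, the last two acting on coefficients. The kernel $L_0$ of $\partial_s$ in $L$ is the algebraic closure of $k(u)$ in $L$. It is finite over $k(u)$, and we write $\Tr=\Tr_{L_0/k(u)}$.

For $G\in k(f)[u,v]$, let $G_v$ be the derivative in $v$ with $f,u$ fixed. Both $\Jac(f,u,s)$ and its inverse $\partial(x,y,z)/\partial(f,u,s)$ lie in $L[[f]]$. So $\partial_sv=p(f)/\Jac(f,u,s)$ has order $N$. Since $\partial_sb=b_v\,\partial_sv$, we obtain for $b\in B$
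\begin{equation}\label{alg}
\bar b\in L_0\iff f^Nb_v\in fL[[f]].
\end{equation}
Taking $b=v$ gives $N\geqslant1$.

\begin{lem}\label{res}
If $G\in k[f^{\pm1},u,v]$ and $f^NG_v\in B$, then
$$\res G\in\partial_u(L_0)\qquad\text{and}\qquad \Tr(\res G)\in k[u].$$
\end{lem}

\begin{proof}
The form $d(G\,df\wedge du)=p(f)G_v\,dx\wedge dy\wedge dz$ is polynomial, so it equals $d\eta$ for a $2$-form $\eta$ over $B$. Every closed $2$-form over $k(f)[u,v]$ is exact: integration in $v$ and $u$ reduces this to $k(f)$, which has no non-zero $2$-forms. Hence
$$G\,df\wedge du=\eta+d(a\,df+b\,du+c\,ds)$$
for some $a,b,c\in\Frac B$. Take residues of the coefficients of $df\wedge du$ and $df\wedge ds$. The coefficients of $\eta$ lie in $L[[f]]$, and $\res\circ\,\partial_f=0$, so
$$\res G=-\partial_u(\res a),\qquad 0=\partial_s(\res a).$$
This proves the first assertion.

The trace commutes with $\partial_u$. So $\rho=\Tr(\res G)$ is the derivative of an element of $k(u)$, and has no simple pole. Replacing $G$ by $gG$, we see that $g\rho$ has no simple pole for any $g\in k[u]$. Therefore $\rho\in k[u]$.
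\end{proof}

\subsection{A chain of monic equations}

\begin{prop}\label{chain}
There are elements $w_0=v,w_1,\dots,w_N$ of $B$ and equations
$$fw_{i+1}=Q_i(w_0,\dots,w_i),\qquad Q_i\in k[u][W_0,\dots,W_i]\qquad(0\leqslant i<N)$$
with the following properties, where $F_i=k(u,\bar w_0,\dots,\bar w_{i-1})$:
\begin{enumerate}
\item[\rm(i)] $Q_i(\bar w_0,\dots,\bar w_{i-1},W)$ is the minimal polynomial of $\bar w_i$ over $F_i$, say of degree $m_i$;
\item[\rm(ii)] $Q_i-W_i^{m_i}$ has degree less than $m_j$ in $W_j$ for every $j\leqslant i$;
\item[\rm(iii)] $\bar w_N$ is transcendental over $F_N$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $w_0,\dots,w_i$ have been constructed. We regard them as polynomials in $v$ over $k[f^{\pm1},u]$. By (i) and (ii), $w_i$ has degree $m_0\cdots m_{i-1}=[F_i:k(u)]$, and its leading coefficient is a power of $f$. Put
$$\Lambda_i=k[u,\bar w_0,\dots,\bar w_{i-1}],\qquad J_i=\prod_{j<i}\frac{\partial Q_j}{\partial W_j}(w_0,\dots,w_j).$$
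Then $\bar J_i\ne0$ by (i). We claim that substituting $v+f^it$ for $v$ gives
\begin{equation}\label{taylor}
w_i(v+f^it)\in w_i+J_it+ftB[t].
\end{equation}
This is clear for $i=0$. By induction, for $j<i$ we have
\begin{equation}\label{lower}
w_j(v+f^it)\in w_j+f^{i-j}J_jt+f^{i-j+1}tB[t].
\end{equation}
Substituting in $Q_{i-1}$ and dividing by $f$ gives \eqref{taylor}.

The coefficient of $t$ in \eqref{taylor} shows that $f^i(w_i)_v$ is a unit of $L[[f]]$. By \eqref{alg}, $\bar w_i\in L_0$ exactly when $i<N$. For $i=N$ this proves (iii). Let $i<N$. It suffices to show that the minimal polynomial of $\bar w_i$ over $F_i$ has coefficients in $\Lambda_i$. Indeed, it then lifts to a polynomial $Q_i$ satisfying (ii), and $Q_i(w_0,\dots,w_i)\in fB$.

\smallskip
{\it A root of $w_i$ close to $v$.} By \eqref{taylor} and Hensel's lemma, the polynomial $w_i$ has a root
$$\alpha=v+f^i\tau,\qquad \tau\in L[[f]],\quad \bar\tau=-\bar w_i/\bar J_i.$$
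Being algebraic over $k(u)((f))$, it is killed by $\partial_s$, so $\alpha\in L_0[[f]]$. By \eqref{lower}, $w_j(\alpha)$ reduces to $\bar w_j$ for $j<i$. Thus the residue field of $k(u)((f))(\alpha)$ contains $F_i$. Since $\deg w_i=[F_i:k(u)]$, the polynomial $w_i$ is irreducible over $k(u)((f))$.

Let $G\in k[f^{\pm1},u][v]$. By irreducibility, the trace of $G(\alpha)$ from $L_0((f))$ to $k(u)((f))$ is an integer multiple of the sum of the values of $G$ at all roots of $w_i$. So it lies in $k[f^{\pm1},u]$. This trace is computed coefficient by coefficient, whence
\begin{equation}\label{root}
\Tr(\res G(\alpha))\in k[u].
\end{equation}

{\it Integration from $v$ to $\alpha$.} Let $\lambda\in k[u,w_0,\dots,w_{i-1}]$ and $n\geqslant1$. Choose $G\in k[f^{\pm1},u][v]$ with $G_v=n\lambda w_i^{n-1}/f^{i+1}$. By \eqref{taylor} and \eqref{lower},
$$\res\bigl(G(v)-G(\alpha)\bigr)=-\res\int_0^\tau f^iG_v(v+f^it)\,dt
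=-\int_0^{\bar\tau}n\bar\lambda(\bar w_i+\bar J_it)^{n-1}dt=\frac{\bar\lambda\,\bar w_i^{\,n}}{\bar J_i}.$$
As $i<N$, Lemma~\ref{res} applies to $G$. Together with \eqref{root}, it gives $\Tr(\bar\lambda\bar w_i^{\,n}/\bar J_i)\in k[u]$. In terms of $\sigma_n=\Tr_{L_0/F_i}(\bar w_i^{\,n})$, this says
$$\Tr_{F_i/k(u)}(\bar\lambda\sigma_n/\bar J_i)\in k[u]\qquad\text{for all }\bar\lambda\in\Lambda_i.$$
Applying Lemma~\ref{euler} successively to the extensions $k[u]=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_i$, we get $\sigma_n\in\Lambda_i$. Up to a positive integer factor, $\sigma_n$ is the $n$-th power sum of the conjugates of $\bar w_i$ over $F_i$. By Newton's identities, the coefficients of its minimal polynomial lie in $\Lambda_i$.
\end{proof}

In particular $Q_0(v)$ is an irreducible element of $(P)$. After scaling, therefore, {\it $P$ is monic in $v$ and $w_1=P/f$}.

Let $R$ be the local ring of $k[f]$ at $(f)$, and put $B_R=B\otimes_{k[f]}R$.

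\begin{cor}\label{basis}
The monomials $w^a=w_0^{a_0}\cdots w_N^{a_N}$ with $a_i<m_i$ for $i<N$ form a basis of $B_R$ over $R[u]$.
\end{cor}

\begin{proof}
There is exactly one such monomial of each degree in $v$, and its leading coefficient is a power of $f$. So they form a basis of $k(f)[u,v]$ over $k(f)[u]$. By (i) and (iii), their reductions are linearly independent over $k(u)$. If the coordinates of some $b\in B$ had a pole at $f=0$, then clearing the pole and reducing modulo $f$ would contradict this independence.
\end{proof}

\subsection{Leading forms}

We now use the other expansion, $B\subset k(f)[u,v]\subset k[u,v]((f))$. For $b\neq0$, let $b^*=g(u,v)f^{-n}$ be its lowest term in $f$, and call $n=\wt b$ its {\it weight}. The forms $b^*$ with $b\in B\setminus\{0\}$ span a graded subalgebra $\Gamma=\bigoplus\Gamma_n$ of $k[f^{\pm1},u,v]$, which contains $f,u,v$.

\begin{lem}\label{graded}
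For each $e\geqslant1$ there is $j\geqslant1$ with $\Gamma_e=k[u,v]\,P^j/f^e$. If $N\geqslant2$, then $P^m/f^{m+1}\in\Gamma$ for $m=m_1$.
\end{lem}

\begin{proof}
We have $w_0^*=v$ and $w_1^*=P/f$. We show by induction that $w_{i+1}^*=(w_i^*)^{m_i}/f$ for $1\leqslant i<N$. Put $\nu_j=\wt w_j$, so that $\nu_{j+1}=m_j\nu_j+1$ for $j<i$. By Proposition~\ref{chain}(ii), each term of $Q_i(w_0,\dots,w_i)$ other than $w_i^{m_i}$ has weight at most
$$\sum_{j\leqslant i}(m_j-1)\nu_j=m_i\nu_i-i<m_i\nu_i.$$
This proves the formula. The case $i=1$ is the second assertion.

It follows that $(w^a)^*$ has the same degree in $v$ as $w^a$. These degrees are distinct, so leading forms cannot cancel in an expansion given by Corollary~\ref{basis}. Hence $\Gamma=k[u,v][f,w_1^*,\dots,w_N^*]$. Thus $\Gamma_e$ is spanned over $k[u,v]$ by elements $P^j/f^e$ with $j\geqslant1$, and we take the least $j$ that occurs.
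\end{proof}

\begin{prop}\label{key}
The polynomial $P$ is a variable of $k[u,v]$.
\end{prop}

\begin{proof}
{\it The case $N=1$.} By Corollary~\ref{basis}, $B_R\cong R[u,v,W]/(fW-P)$. This ring is regular, so the curve $C=\{P=0\}$ is smooth: a singular point of $C$ would give a singular point with $f=W=0$. Also $L=k(C)(\bar w_1)$ is purely transcendental over $k(C)$, so $L_0=k(C)$.

For $g\in k[u,v]$, Lemma~\ref{res} with $G=g/f$ shows that $g\,du$ is the differential of a rational function on $C$. This function is regular, since its differential is. Every polynomial $1$-form in $u,v$ is the sum of an exact form and some $g\,du$. Hence $H^1_{\rm dR}(C)=0$. For a smooth affine curve of genus $\gamma$ with $r$ points at infinity, this space has dimension $2\gamma+r-1$. So $C\cong\mathbb A^1$, and Theorem~\ref{ams} applies.

\smallskip
{\it The case $N\geqslant2$.} Let $\partial$ be one of $\partial/\partial x,\partial/\partial y,\partial/\partial z$ with $\partial f\ne0$. An element of $B$ of negative weight lies in $fR[u,v]$, hence in $fB$. For degree reasons $\partial f\notin fB$, so
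$$e=\max\{\wt(\partial f)+1,\ \wt(\partial u),\ \wt(\partial v)\}\geqslant1.$$
Let $\delta\neq0$ be the derivation of $k[f^{\pm1},u,v]$ that sends $f,u,v$ to the terms of $\partial f,\partial u,\partial v$ of weights $e-1,e,e$, respectively. By the chain rule, $\delta(b^*)$ is either $0$ or $(\partial b)^*$. Thus $\delta$ is an LND of $\Gamma$, homogeneous of weight $e$. Embed $\Gamma$ in $\Phi[t]$, with $\Phi$ algebraically closed, so that $\delta=d/dt$.

By Lemma~\ref{graded}, there is a derivation $\xi$ of $k[u,v]$ such that
\begin{equation}\label{xi}
\delta g=\frac{P^j}{f^e}\,\xi g\qquad\text{for } g\in k[u,v].
\end{equation}
As $P^j/f^e\in\Phi[t]$, the derivation $\xi$ lowers the degree in $t$, so it is locally nilpotent. It is non-zero: otherwise $u$, $v$ and $P=f\cdot w_1^*$ would lie in $\Phi$, hence so would $f$, and $\delta$ would vanish. By Theorem~\ref{rent}, after a change of coordinates in $k[u,v]$ we have $u\in\Phi$ and $v\notin\Phi$.

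If now $P\in k[u]$, then $P$ is linear and we are done. Otherwise Proposition~\ref{chain} applies to the new coordinates, so $P$ is monic in $v$ up to a scalar. It remains to show that $\deg_vP=1$.

The polynomial $P(u,V)$ is irreducible over $k(u)$, so its roots in $\Phi$ are distinct. Let $\rho$ be one of them. We claim that all roots of $v(t)-\rho$ are multiple. A simple root $t_0$ would be a simple root of $P\in\Phi[t]$. Since $P^m/f^{m+1}\in\Phi[t]$, we would have $f(t_0)\ne0$. Then \eqref{xi} would give $v'(t_0)=0$, which is absurd.

So $v'$ has at least $\frac12\deg_tv$ zeros, counted with multiplicity, at which $v=\rho$. As $\deg_tv'<\deg_tv$, there can be only one $\rho$.
\end{proof}

We return to an arbitrary field $k$ of characteristic zero and obtain the theorem of Kaliman \cite{K} and Daigle--Kaliman \cite{DK}.

\begin{thm}\label{kal}
If $f,u,v\in B$ and $B\subset k(f)[u,v]$, then $f$ is a variable of $B$.
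\end{thm}

\begin{proof}
Keeping $f$ fixed, choose $u,v$ satisfying \eqref{gen} with $\deg p$ minimal. Let $\pi\in k[f]$ be irreducible, put $\kappa=k[f]/(\pi)$, and let $\mathfrak p$ be the kernel of $\kappa[u,v]\to B/\pi B$. It suffices to show that $\mathfrak p=0$ for every $\pi$. The denominators in \eqref{gen} can then be cancelled one prime at a time, giving $B=k[f,u,v]$.

Suppose that $\mathfrak p\ne0$. Embed $\kappa$ in an algebraic closure $\bar k$ by sending $f$ to a root $c$ of $\pi$. Then $\mathfrak p\bar k[u,v]$ is the kernel of $\bar k[u,v]\to\bar k[x,y,z]/(f-c)$, so it is prime. If $\mathfrak p$ is maximal, this forces $\kappa[u,v]/\mathfrak p=\kappa$, so $\mathfrak p$ contains $u-a$ for some $a\in\kappa$. Otherwise $\mathfrak p=(P)$, and $P$ is a variable over $\bar k$ by Proposition~\ref{key}, applied to $f-c$. Then $\Jac(P,\cdot)$ is a non-zero LND of $\kappa[u,v]$ that kills $P$. By Theorem~\ref{rent}, $P$ is a polynomial in a variable of $\kappa[u,v]$, and this polynomial is linear because $P$ is irreducible over $\bar k$.

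In both cases $\mathfrak p$ contains a variable of $\kappa[u,v]$. Elementary maps over $\kappa$ lift to elementary maps over $k[f]$, which preserve \eqref{gen} and $p$. By Theorem~\ref{jung} we may therefore assume $u\in\pi B$. Replacing $u$ by $u/\pi$ lowers $\deg p$, a contradiction.
\end{proof}

\section{Rank and commuting derivations}\label{sectwo}

We first apply Theorem~\ref{kal} to a commuting pair.

\begin{prop}\label{pair}
Let $D,E$ be non-zero, commuting, non-equivalent LNDs of $B$. Then $\Ker D\cap\Ker E=k[f]$ for a variable $f$ of $B$, and $k[f]$ contains a non-zero element of $DB$.
\end{prop}

\begin{proof}
Both kernels are algebraically closed in $B$ and have transcendence degree two, so neither contains the other. Thus $E$ restricts to a non-zero LND of $\Ker D$, and $D$ to a non-zero LND of $\Ker E$. Let $u$ and $v$ be local slices of these two restrictions. Their common kernel $\Ker D\cap\Ker E$ is normal of transcendence degree one, so it equals $k[f]$ for some $f$. It contains $Eu$ and $Dv$. Applying \eqref{slice} twice gives $B\subset k(f)[u,v]$, so $f$ is a variable by Theorem~\ref{kal}.
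\end{proof}

The next lemma takes the place of the plinth ideal theorem. Its content is known, see \cite{D96,BEE}.

\begin{lem}\label{two}
Let $D$ be an irreducible LND of $B$ with $Dx=0$. Put $A=\Ker D$ and $K=k(x)$. There are $u,v\in B$ such that
$$A=k[x,u],\qquad K[y,z]=K[u,v],\qquad a:=Dv\in k[x]\setminus\{0\},$$
and each prime factor of $a$ divides every element of $A\cap DB$.
\end{lem}

\begin{proof}
By Theorem~\ref{rent}, $K[y,z]=K[u,v]$ and $D=a\,\partial/\partial v$ with $a\in K[u]$. By Gauss's lemma, $Dy$ and $Dz$ are coprime in $K[y,z]$, so $a\in K^*$. By an affine change over $K$, arrange that $u\in B$, that $u(x,0,0)=0$, and that no prime $\pi\in k[x]$ divides $u$. For each such $\pi$, with $\kappa=k[x]/(\pi)$, the image $\bar u\in\kappa[y,z]$ is non-constant, hence transcendental over $\kappa$. Cancelling denominators gives $A=B\cap K[u]=k[x,u]$.

Now choose $v\in B$ with $a=Dv\in k[x]\setminus\{0\}$ of least degree. By \eqref{slice} we still have $K[y,z]=K[u,v]$. Let $\pi$ be a prime factor of $a$, and let $b=Dr\in A$. Then $bv-ar\in A$. If $\pi\nmid b$, reduction modulo $\pi$ and \eqref{cap} give $\bar v\in\kappa(\bar u)\cap\kappa[y,z]=\kappa[\bar u]$. So $(v-g)/\pi\in B$ for some $g\in A$, contrary to the choice of $v$.
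\end{proof}

We can now prove \cite[Theorem 4.5]{DG}. We make explicit that the zero derivation is excluded, and that $E'$ in (ii) is not equivalent to $D$. The conclusions require both conditions.

\begin{thm}\label{main}
Let $D$ be an irreducible LND of $B$ and $A=\Ker D$. Let $\mathcal C$ be the set of non-zero LNDs that commute with $D$ and are not equivalent to $D$.
\begin{enumerate}
\item[\rm(i)] If $\rk D=3$, then $\mathcal C$ is empty.
\item[\rm(ii)] Let $\rk D=2$, and let $x\in A$ be a variable of $B$. There is $E\in\mathcal C$ such that every $E'\in\mathcal C$ satisfies $A\cap\Ker E'=k[x]$ and
\begin{equation}\label{rel}
\alpha_1E'=\alpha_2E+\beta D\qquad\text{for some }\alpha_1,\alpha_2\in k[x]\setminus\{0\},\ \beta\in A.
\end{equation}
\item[\rm(iii)] Let $\rk D=1$, and let $x$ be a variable of $A$. There are a coordinate system $x,y,z$ of $B$ and $E\in\mathcal C$ with $A\cap\Ker E=k[x]$ such that the following holds. Every $E'\in\mathcal C$ with $A\cap\Ker E'=k[x]$, including $E$, is triangular in $x,y,z$ and satisfies \eqref{rel}.
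\end{enumerate}
In particular, $\rk D=3$ if and only if $\mathcal C$ is empty.
\end{thm}

\begin{proof}
Part (i) follows from Proposition~\ref{pair}.

(ii) Take $u,v,a$ from Lemma~\ref{two}, so that $D=a\,\partial/\partial v$. Choose $c\in k[x]\setminus\{0\}$ such that $E=c\,\partial/\partial u$ preserves $B$. Then $E\in\mathcal C$. If $a$ were constant, \eqref{slice} would give $B=k[x,u,v]$ and $\rk D=1$. So $a$ has a prime factor $\pi\in k[x]$.

Let $E'\in\mathcal C$. By Proposition~\ref{pair} and Lemma~\ref{two}, $\pi$ divides a non-zero element of $\Ker E'$. Hence $E'\pi=0$, and so $E'x=0$. Now $E'$ restricts to a non-zero LND of $A=k[x][u]$. Therefore $E'u\in k[x]\setminus\{0\}$ and $A\cap\Ker E'=k[x]$. Also $DE'v=E'a=0$, so $E'v\in A$. Comparing values on $x,u,v$ gives
$$ac\,E'=a(E'u)\,E+c(E'v)\,D.$$

(iii) Since $D$ is irreducible of rank $1$, it is a partial derivative in some coordinate system. So $B=A[z]$ with $Dz=1$. Write $A=k[x,y]$ and put $E=\partial/\partial y$. For $E'$ as in the statement, the same reasoning as in (ii) gives $E'y\in k[x]\setminus\{0\}$ and $E'z\in A$. Thus $E'=(E'y)E+(E'z)D$, which is triangular.
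\end{proof}

\section{Rank $\mathbf 3$ derivations}

Fix $m\geqslant2$, $n\geqslant1$ and $F\in k[t_1,t_2]$ with $F(t_1,0)\notin k$. Following \cite{DG}, put $f=xz-y^m$, $r=xF(x,f)+yf^n$ and
\begin{equation}\label{h}
h=\frac{f^{mn+1}+r^m}{x}=zf^{mn}+\sum_{i=1}^m\binom mi x^{i-1}F(x,f)^i(yf^n)^{m-i}.
\end{equation}
Let $E(m,n,F)=\Jac(f,h,\cdot)$. Freudenburg's example is $E(2,1,t_1^2)$. Kuroda \cite{Ku} treated the case where $F$ is a power of $t_1$, and we find the kernel by the same localization as he does. The idea of excluding variables by the vanishing of linear parts goes back to \cite{F98}. For general $F$ the origin does not suffice, so we let the point depend on the element of the kernel.

\begin{thm}[{\cite[Theorem 5.7]{DG}}]
The derivation $E=E(m,n,F)$ is an LND of rank $3$.
\end{thm}

\begin{proof}
{\it Local nilpotence.} Solving the defining equations for $x$, $y$ and $z$ in turn gives $B\subset k[f^{\pm1},h^{\pm1}][r]$. Since $xh\in k[f,r]$, we have $x\,E(r)=-h\Jac(f,x,r)=-hxf^n$. Thus $E=-hf^n\,\partial/\partial r$. It is an LND with kernel $B\cap k[f^{\pm1},h^{\pm1}]$.

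{\it The kernel.} On the $x$-axis, $f=0$ and $h=x^{m-1}F(x,0)^m$ takes infinitely many values. For $x=0$ and any $y\ne0$, the equation $h=0$ can be solved for $z$, so $f$ takes infinitely many values on $h=0$. Hence an element of $k[f,h]$ that is divisible by $f$ or by $h$ in $B$ is so in $k[f,h]$. Therefore $\Ker E=k[f,h]$.

{\it Critical points.} Let $g\in k[f,h]$ have linear part $\alpha f+\beta h$. Then $dg=\alpha\,df+\beta\,dh$ wherever $f=h=0$. If $\alpha=0$, choose $c\in\bar k$ with $F(c,0)=0$. By \eqref{h}, $h$ lies in the square of the ideal $(f,F(x,f))$, so $dg$ vanishes at $(c,0,0)$. If $\alpha\ne0$, note that $f\equiv xz$ and $h\equiv\gamma x$ modulo $(x,y)^2$, for some $\gamma\in k$. So $dg=(\alpha z+\beta\gamma)\,dx$ along the $z$-axis, and this vanishes at $z=-\beta\gamma/\alpha$. A variable has no critical point over $\bar k$, so $\Ker E$ contains no variable.
\end{proof}

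{\small
\begin{thebibliography}{99}

\bibitem{AM} S. S. Abhyankar and T. T. Moh, {\it Embeddings of the line in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.

\bibitem{BEE} M. A. Barkatou, H. El Houari and M. El Kahoui, {\it Characterization of rank two locally nilpotent derivations in dimension three}, arXiv:0705.2489.

\bibitem{Bo} P. Bonnet, {\it Surjectivity of quotient maps for algebraic $(\mathbb C,+)$-actions and polynomial maps with contractible fibres}, Transform. Groups 7 (2002), 3--14.

\bibitem{D96} D. Daigle, {\it A necessary and sufficient condition for triangulability of derivations of $k[X,Y,Z]$}, J. Pure Appl. Algebra 113 (1996), 297--305.

\bibitem{DK} D. Daigle and S. Kaliman, {\it A note on locally nilpotent derivations and variables of $k[X,Y,Z]$}, Canad. Math. Bull. 52 (2009), 535--543.

\bibitem{DG} N. Dasgupta and S. Gaifullin, {\it On locally nilpotent derivations of polynomial algebra in three variables}, arXiv:2306.00510.

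\bibitem{F98} G. Freudenburg, {\it Actions of $\mathbb G_a$ on $\mathbb A^3$ defined by homogeneous derivations}, J. Pure Appl. Algebra 126 (1998), 169--181.

\bibitem{F} G. Freudenburg, {\it Algebraic Theory of Locally Nilpotent Derivations}, 2nd ed., Encyclopaedia Math. Sci. 136, Springer, 2017.

\bibitem{GGP} P. Ghosh, N. Gupta and A. Pal, {\it On the family of affine threefolds $a(x)y=F(x,z,t)$}, arXiv:2403.17397.

\bibitem{Gu} N. Gupta, {\it On the family of affine threefolds $x^my=F(x,z,t)$}, Compos. Math. 150 (2014), 979--998.

\bibitem{Ju} H. W. E. Jung, {\it \"Uber ganze birationale Transformationen der Ebene}, J. Reine Angew. Math. 184 (1942), 161--174.

\bibitem{K} S. Kaliman, {\it Polynomials with general $\mathbb C^2$-fibers are variables}, Pacific J. Math. 203 (2002), 161--190.

\bibitem{KZ} S. Kaliman and M. Zaidenberg, {\it Families of affine planes: the existence of a cylinder}, Michigan Math. J. 49 (2001), 353--367.

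\bibitem{Ku} S. Kuroda, {\it Polynomial automorphisms of characteristic order and their invariant rings}, arXiv:2202.00262.

\bibitem{ML} L. Makar-Limanov, {\it On the hypersurface $x+x^2y+z^2+t^3=0$ in $\mathbb C^4$ or a $\mathbb C^3$-like threefold which is not $\mathbb C^3$}, Israel J. Math. 96 (1996), 419--429.

\bibitem{Ma} S. Maubach, {\it The commuting derivations conjecture}, J. Pure Appl. Algebra 179 (2003), 159--168.

\bibitem{Re} R. Rentschler, {\it Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris S\'er. A-B 267 (1968), A384--A387.

\bibitem{Sa} A. Sathaye, {\it Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. 74 (1983), 159--168.

\bibitem{Se} J.-P. Serre, {\it Local Fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem{Su} M. Suzuki, {\it Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\mathbb C^2$}, J. Math. Soc. Japan 26 (1974), 241--257.

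\bibitem{Z} A. Zaks, {\it Dedekind subrings of $k[x_1,\dots,x_n]$ are rings of polynomials}, Israel J. Math. 9 (1971), 285--289.

\end{thebibliography}
}

\end{document}
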